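# The Complexity of Synchronizing Markov Decision Processes below Probability One

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy in a Markov decision process (MDP) generates a sequence of distributions over states. Synchronizing objectives ask that a target hold probability at least $p$ always, eventually, infinitely often (weakly), or from some point on (strongly). Each objective has a sure, an almost-sure, and a limit-sure version. For $p=1$, Doyen, Massart, and Shirmohammadi proved that all twelve problems are PTIME-complete or PSPACE-complete. For $p<1$, they noted Skolem-hardness and left decidability open.

We classify the twelve problems for every rational $0<p<1$. Ten are undecidable, even for a single target state. The other two, almost-sure and limit-sure strongly synchronizing, coincide and are EXPTIME-complete. If the probability must lie in one unspecified state of the target, all twelve are undecidable. We also show that approximating the optimal threshold for eventually or weakly synchronizing is PSPACE-complete.

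## 1. Introduction

When many identical agents run the same controller in an MDP, the distribution over states after $n$ steps describes the population at time $n$. Synchronizing objectives require a fraction $p$ of the population to be in a target set $T$ at the same time. The fraction is measured either by the total probability of $T$ (function $\mathit{sum}_T$) or by the largest probability of a state of $T$ (function $\mathit{max}_T$).

Doyen, Massart, and Shirmohammadi [1] settled the complexity of these objectives for $p=1$, where only the supports of the transitions matter. They raised two questions about $p<1$: the exact problem, which inherits Skolem-hardness from Markov chains [2], and its approximation.

The corresponding problem is undecidable for *blind* strategies, that is, for probabilistic automata [9]. The usual proofs fail for general strategies, because a controller that sees the state can play different words on different paths. We construct an MDP in which seeing the state brings no advantage. It runs two independent copies of a probabilistic automaton and is rewarded with the negated product of their outputs. A wrong action pushes both outputs far from zero *in the same direction*, so the same action is optimal in every state. As a result, value iteration in this 16-state MDP simulates a universal machine exactly.

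**Contribution.**

- *Exact thresholds.* We determine the status of the membership problem for every rational $0<p<1$, every synchronizing mode, every winning mode, and both functions (Table 1; Theorems 1 and 3–6). Since $p=0$ is trivial, this and [1] cover the whole range of rational thresholds. For eventually and weakly synchronizing, undecidability holds with 18 states and one target state.
- *Approximation.* The optimal thresholds for eventually and weakly synchronizing can be computed to any precision, given in binary, in polynomial space. The task is PSPACE-hard (Theorem 2).

| | Always | Eventually | Weakly | Strongly, $\mathit{sum}_T$ | Strongly, $\mathit{max}_T$ |
|---|---|---|---|---|---|
| Sure | undecidable | undecidable | undecidable | undecidable | undecidable |
| Almost-sure | undecidable | undecidable | undecidable | EXPTIME-C | undecidable |
| Limit-sure | undecidable | undecidable | undecidable | EXPTIME-C | undecidable |
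| All modes, $p=1$ [1] | PTIME-C | PSPACE-C | PSPACE-C | PTIME-C | PTIME-C |

*Table 1. The membership problem. The first three rows hold for each fixed rational $0<p<1$.*

**Related works.** Later work on synchronizing objectives extends the sure and almost-sure results for $p=1$ to stochastic games [5], and gives isolation bounds and dual qualitative modes [6].

Keeping the distribution inside a polytope is decidable when the initial distribution can be chosen [3]. For a given initial distribution the problem was known to be Positivity-hard, and incomplete methods were developed [2, 4]. Theorem 3 shows that it is undecidable for a single half-space.

The closest work on value iteration is by Balaji et al. [7]. They simulate exponential-time computations and prove that finding an optimal first action for a given horizon is EXPTIME-complete. Their simulation adds an offset that depends on the computation, and it compares two values with each other. A comparison with a fixed threshold needs a simulation without such an offset, which is what we provide. Varonka and Watanabe [8] obtain decidability results for a different question, namely whether value iteration hits a given vector.

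Several ingredients are borrowed. Encoding words by affine maps and comparing them through a product of automata comes from the theory of probabilistic automata [9–11]. Encoding linear recurrences in Markov chains comes from [2]. Our linear program adapts the one for multiple mean-payoff objectives [13]. Cycles of prime length serve as clocks in [1], and the elapsed time stores a Boolean assignment in [14]. Geometric convergence of undiscounted value iteration is due to Schweitzer and Federgruen [12]; we prove the explicit horizon bound that we need.

## 2. Markov Decision Processes and Synchronizing Thresholds

An MDP $\mathcal M=\langle Q,\mathsf A,\delta\rangle$ has finite sets of states and actions and a transition function $\delta:Q\times\mathsf A\to\mathcal D(Q)$, where $\mathcal D(Q)$ is the set of distributions over $Q$. All input probabilities are rational and written in binary. A strategy $\alpha$ maps finite paths to distributions over actions. We may describe strategies using private random choices, which can be removed by conditioning on the path. Given an initial distribution $d_0$, we write $q_n$ for the state after $n$ steps and $\mathcal M^\alpha_n$ for its distribution.

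Inequalities between vectors are componentwise, a scalar stands for the corresponding constant vector, and $\|\cdot\|$ is the maximum norm. Let $P_a$ be the transition matrix of action $a$. The *Bellman operator* is $Bx=\max_a P_ax$. It is monotone and satisfies $B(cx+c')=cBx+c'$ for scalars $c\ge0$ and $c'$. Hence it is nonexpansive. By backward induction,
$$\max_\alpha\,\langle \mathcal M^\alpha_n,x\rangle=\langle d_0,B^nx\rangle,$$
and a pure strategy attains the maximum.

### 2.1. Membership problem

Let $f$ be $\mathit{sum}_T(\mu)=\sum_{q\in T}\mu(q)$ or $\mathit{max}_T(\mu)=\max_{q\in T}\mu(q)$. A strategy $\alpha$ is *always*, *eventually*, *weakly*, or *strongly $p$-synchronizing* if $f(\mathcal M_n^\alpha)\ge p$ holds for all, some, infinitely many, or all but finitely many $n$, respectively. For each of these four objectives, $\mathcal M$ is:

- *sure winning* if some strategy is $p$-synchronizing;
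- *almost-sure winning* if some strategy is $(p-\varepsilon)$-synchronizing for all $\varepsilon>0$;
- *limit-sure winning* if for all $\varepsilon>0$ some strategy is $(p-\varepsilon)$-synchronizing.

For $p=1$ these are the definitions of [1]. The *membership problem* asks, given $\mathcal M$, $d_0$, and $T$, whether $\mathcal M$ is winning. The *value* of an objective is the largest $p$ for which $\mathcal M$ is limit-sure winning. The two functions agree when $T$ is a singleton, so a lower bound for singletons applies to both.

From now on we fix a rational $0<p<1$ and put $\kappa=\min(p,1-p)$.

### 2.2. End components

An *end component* is a nonempty set $C$ of states such that each state of $C$ has an action with all successors in $C$, and these actions make $C$ strongly connected. The maximal end components (MECs) are disjoint. An action is *internal* at $q$ if $q$ and all its successors under that action lie in one MEC. The *components* of $\mathcal M$ are its MECs together with the singletons of the remaining states.

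Let $\eta$ be the least positive transition probability, and put
$$\ell=|Q|^2,\qquad R=\ell\cdot|Q|!,\qquad H=(2/\eta)^{|Q|}.$$
A MEC of period $r$ splits into cyclic classes $C_i$, indexed modulo $r$, and internal actions lead from $C_i$ to $C_{i+1}$. Note that $r$ divides $R$. We use the following standard consequence of Wielandt's bound [19].

**(W)** If $t\ge\ell$, then each state of $C_i$ has a path of exactly $t$ internal actions to each state of $C_{i+t}$.

**Lemma 1.** *Under every strategy, the expected number of non-internal actions is at most $H$.*

*Proof.* Every nonempty family of components contains one in which each non-internal action has a successor outside the union of the family. Suppose otherwise. In each member, keep the internal actions and one non-internal action that stays in the union. A bottom strongly connected component of the resulting graph is an end component that uses a non-internal action, which is impossible.

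We can therefore number the components $1,2,\dots$ so that every non-internal action has a successor with a smaller number. Let $\psi=(\eta/2)^i$ on component $i$. Internal actions preserve $\psi$. After a non-internal action the expectation of $\psi$ is at least doubled, so it increases by at least $1/H$. Since $0\le\psi\le1$, the claim follows. ∎

### 2.3. Queue systems

We use a variant of tag systems [15]. A *queue system* consists of an alphabet $\Sigma$ with at least two letters, a halting letter $h\in\Sigma$, and a word $g(a)$ of length at least two for each $a\in A=(\Sigma\setminus\{h\})\times\Sigma$.

A *configuration* is a word $W$ of length at least two. It is *halting* if it starts with $h$. Otherwise $W=aX$ with $a\in A$, and its successor is $W^+=Xg(a)$. The run from $W$ is $W_0=W$, $W_{n+1}=W_n^+$. It *halts at step $k$* if $W_k$ is halting.

**Lemma 2.** *There is a queue system for which it is undecidable whether the run from a given $W$ halts. There is also one for which it is EXPTIME-hard, given $W$ and $N$ in binary, to distinguish runs that halt within $N$ steps from runs that never halt.*

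*Proof.* A one-tape Turing machine is simulated by a cellular automaton of the form
$$c_1\cdots c_k\mapsto F(\square,c_1)F(c_1,c_2)\cdots F(c_k,\square),$$
where $\square$ is the blank. Two steps simulate one step of the machine: the first records pairs of adjacent cells, and the second applies the machine's local rule to overlapping pairs. We arrange that a letter $h$ appears if and only if the machine accepts.

Encode $c_1\cdots c_k$ as $\triangleright c_1c_1\cdots c_kc_k\triangleleft$, and let
$$g(\triangleright c)=\triangleright F(\square,c)F(\square,c),\quad g(cc')=F(c,c')F(c,c'),\quad g(c\triangleleft)=F(c,\square)F(c,\square)\triangleleft .$$
The other productions are arbitrary. In $k+1$ steps, the queue system reads $\triangleright c_1,c_1c_2,\dots,c_k\triangleleft$ and writes the encoding of the next word, unless some $c_i$ is $h$, in which case it halts. The slowdown is quadratic. Apply this to a universal machine and to a machine deciding an EXPTIME-complete language. ∎

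Given a queue system, identify its letters with the odd numbers $1,3,\dots,h$. Let $K=h+3$, which is even and at least $6$, and let $\Lambda=K^4$. For a word $X=X_1\cdots X_k$, define
$$\varphi_X(t)=\sum_{i=1}^kX_iK^{-i}+K^{-k}t .$$
These affine maps send $[0,1]$ into itself, and $\varphi_{XY}=\varphi_X\circ\varphi_Y$.

The MDP $\mathcal C$ has state space $S=\{0,1\}^4$ and action set $A$. From $(u,v,u',v')$, action $a$ produces four independent bits with means
$$\varphi_a(u),\quad\varphi_{g(a)}(v),\quad\varphi_a(u'),\quad\varphi_{g(a)}(v').$$
We represent a configuration $W$ by the vector $r_W\in[-1,1]^S$ given by
$$r_W(u,v,u',v')=-\big(u-\varphi_W(v)\big)\big(u'-\varphi_W(v')\big).$$
Whenever $B$ or $P_a$ is applied to a vector indexed by $S$, it refers to $\mathcal C$.

**Lemma 3.** *If $W$ is not halting, then $\Lambda Br_W=r_{W^+}$. If $W$ is halting, then $\Lambda Br_W\le-1$.*

*Proof.* The function $r_W$ is affine in each bit, and the bits are drawn independently. Hence for $b\in A$,
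$$(P_br_W)(u,v,u',v')=-Y_b(u,v)\,Y_b(u',v'),\qquad\text{where } Y_b(u,v)=\varphi_b(u)-\varphi_{Wg(b)}(v).$$
For $c=c_1c_2\in\Sigma^2$, the interval $I_c=\varphi_c([0,1])$ is $[i/K^2,(i+1)/K^2]$ with $i=Kc_1+c_2$. These integers $i$ are distinct and odd, so the intervals are at distance at least $K^{-2}$ from each other.

Let $a$ consist of the first two letters of $W$. Then $\varphi_b(u)\in I_b$ and $\varphi_{Wg(b)}(v)\in I_a$ for all $u,v$.

- If $b\ne a$, then $Y_b$ has constant sign and $|Y_b|\ge K^{-2}$. Thus $P_br_W\le-1/\Lambda$.
- If $b=a$, then $Wg(a)=aW^+$, so $Y_a(u,v)=K^{-2}(u-\varphi_{W^+}(v))$. Thus $P_ar_W=r_{W^+}/\Lambda\ge-1/\Lambda$.

If $W$ is not halting, action $a$ therefore attains the maximum in every state. If $W$ is halting, then $a\notin A$ and only the first case occurs. ∎

Let $d$ and $d'$ be the distributions on $S$ with independent bits of means $(h/K,0,1,0)$ and $(1,0,1,0)$, respectively.

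**Lemma 4.** *If $W$ is halting, then $\langle d,r_W\rangle>0$. Otherwise $\langle d,r_W\rangle\le-1/\Lambda$. In both cases $\langle d',r_W\rangle\le-1/\Lambda$.*

*Proof.* Let $t=\varphi_W(0)$, and let $c$ be the first letter of $W$. Then $c/K<t\le(c+1)/K$, and
$$\langle d,r_W\rangle=-(h/K-t)(1-t),\qquad \langle d',r_W\rangle=-(1-t)^2.$$
We always have $1-t\ge2/K$. If $c=h$ then $h/K-t<0$, and if $c\le h-2$ then $h/K-t\ge1/K$. ∎

## 3. Eventually and Weakly Synchronizing

### 3.1. Exact thresholds

For a configuration $W$ and $e\in\{d,d'\}$, let $\mathcal M(W,e)$ extend $\mathcal C$ with an initial state $q_{\sf init}$, a target state $\tau$, and an action $\sharp$.

- From $s\in S$, action $\sharp$ leads to $\tau$ with probability $p+\kappa r_W(s)$, and to $q_{\sf init}$ otherwise.
- From $q_{\sf init}$ and from $\tau$, every action leads to the distribution $e$.

Let $V_n$ be the largest probability of being in $\tau$ after exactly $n$ steps from $q_{\sf init}$. Then $V_0=V_1=0$.

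**Lemma 5.** *Whenever $W_n$ is defined, $V_{n+2}=p+\kappa\Lambda^{-n}\langle e,r_{W_n}\rangle$, and some strategy attaining $V_{n+2}$ ends with all the probability in $\{q_{\sf init},\tau\}$. If $e=d'$ and the run halts at step $k$, then $V_n\le p-\kappa\Lambda^{-k-1}$ for all $n$.*

*Proof.* Write the optimal probabilities for horizon $n+1$ from the states of $S$ as $p+\kappa x_n$. Backward induction gives $V_{n+2}=p+\kappa\langle e,x_n\rangle$ and
$$x_0=r_W,\qquad x_1=Bx_0,\qquad x_{n+1}=\max\big(Bx_n,\langle e,x_{n-1}\rangle\big)\quad(n\ge1).$$
The last term accounts for playing $\sharp$ before the final step.

We show by induction that $x_n=\Lambda^{-n}r_{W_n}$ whenever $W_n$ is defined. For $n\le1$ this follows from Lemma 3. If $W_{n+1}$ is defined and $n\ge1$, then Lemmas 3 and 4 give
$$\langle e,x_{n-1}\rangle\le-\Lambda^{-n}\le\Lambda^{-n-1}r_{W_{n+1}}=Bx_n ,$$
which completes the induction. It also shows that it is optimal to play $\sharp$ at the final step only. This proves the first statement.

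Now let $e=d'$ and let $W_k$ be halting. By Lemma 4, $\langle e,x_n\rangle\le-\Lambda^{-k-1}$ for $n\le k$. By Lemma 3, $Bx_k\le-\Lambda^{-k-1}$. The recurrence then gives $x_n\le-\Lambda^{-k-1}$ for all $n>k$. ∎

**Theorem 1.** *For eventually and weakly $p$-synchronizing, the membership problem is undecidable in each of the three winning modes, even with 18 states and a singleton target.*

*Proof.* The states $q_{\sf init}$ and $\tau$ have the same transitions, so the strategies of Lemma 5 can be played one after another.

Take $e=d$. If the run halts at step $k$, then $V_{k+2}>p$. Repeating the corresponding strategy is sure winning for weakly, and hence for eventually, synchronizing. If the run does not halt, then $V_n<p$ for all $n$, and neither objective is sure winning.

Take $e=d'$. If the run does not halt, then $V_n\to p$. Playing the strategies for horizons $2,3,4,\dots$ in succession is almost-sure winning for weakly synchronizing. Hence both objectives are almost-sure and limit-sure winning. If the run halts, then $\sup_nV_n<p$, and none of these four conditions holds. We conclude by Lemma 2. ∎

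### 3.2. Approximation

We first show that an exponential horizon suffices to approximate the value in any MDP.

**Lemma 6.** *Given an MDP and a rational $\varepsilon>0$, one can compute in polynomial time an integer $N$, in binary, with the following property. For all $v\in[0,1]^Q$ and all $n$, there is $n'\le N$ such that $B^nv\le B^{n'}v+\varepsilon$.*

*Proof.* Let $v_n=B^nv$, and put
$$\zeta=\frac{\varepsilon\eta^\ell}{2(H+1)},\qquad \zeta'=2\zeta\eta^{-\ell},\qquad N=R\lceil1/\zeta\rceil^{|Q|}.$$
Two of the vectors $v_0,v_R,v_{2R},\dots,v_N$ are within distance $\zeta$. Call them $v_{n_0}$ and $v_{n_0+J}$, where $J$ is a positive multiple of $R$. By nonexpansiveness, $\|v_{n+J}-v_n\|\le\zeta$ for all $n\ge n_0$.

*The vectors are almost constant on cyclic classes.* Fix a MEC. Let $l_i(n)$ and $m_i(n)$ be the minimum and maximum of $v_n$ on $C_{i-n}$. Playing internal actions shows that $l_i$ is nondecreasing. By (W), internal actions can also reach a state attaining $m_i(n)$ in $\ell$ steps with probability at least $\eta^\ell$. Therefore
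$$l_i(n+\ell)\ge l_i(n)+\eta^\ell\big(m_i(n)-l_i(n)\big).\tag{1}$$
For $n\ge n_0$ we have $l_i(n+\ell)\le l_i(n+J)\le l_i(n)+\zeta$, so $m_i(n)-l_i(n)\le\zeta\eta^{-\ell}$. It follows that
$$l_i(n_0)\le v_n\le l_i(n_0)+\zeta'\quad\text{on }C_{i-n},\qquad\text{for }n_0\le n\le n_0+J.$$

*A periodic upper estimate.* For $n\ge n_0$, let $n'\in[n_0,n_0+J)$ be congruent to $n$ modulo $J$. Define $u_n=l_i(n_0)$ on each class $C_{i-n}$ of each MEC, and $u_n=v_{n'}$ outside the MECs. Then
$$u_n\le v_{n'}\le u_n+\zeta'\qquad\text{and}\qquad v_{n'+1}\le u_{n+1}+\zeta'.$$
When $n'+1=n_0+J$, the last inequality uses $\|v_{n_0+J}-v_{n_0}\|\le\zeta$.

If $a$ is internal at $q$, then $(P_au_n)(q)=u_{n+1}(q)$. For an arbitrary action,
$$(P_au_n)(q)\le v_{n'+1}(q)\le u_{n+1}(q)+\zeta'.$$
Thus, under any strategy, the process $t\mapsto u_{n-t}(q_t)$ for $0\le t\le n-n_0$ gains in expectation at most $\zeta'$ per non-internal action, and nothing otherwise. Lemma 1 gives $B^{n-n_0}u_{n_0}\le u_n+H\zeta'$. Hence
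$$v_n\le u_n+(H+1)\zeta'\le v_{n'}+\varepsilon .$$
For $n<n_0$, take $n'=n$. ∎

Weakly synchronizing reduces to the same computation with a different terminal vector. Let $B_0$ be the Bellman operator restricted to the MECs and their internal actions. For the iterates of $B_0$, inequality (1) still holds, and in addition $m_i$ is nonincreasing. So $B_0^{kR}\mathbf 1_T$ converges to a vector $w$ that is constant on each cyclic class, with error at most $(1-\eta^\ell)^k$. Extend $w$ by $0$ outside the MECs.

**Lemma 7.** *The value of weakly synchronizing according to $\mathit{sum}_T$ is $\sup_n\langle d_0,B^nw\rangle$.*

*Proof.* Fix $n$ and play optimally for the terminal vector $w$ during $n$ steps. If $q_n$ is in a MEC, continue with optimal internal strategies for $\mathbf 1_T$ with horizons $R,2R,3R,\dots$ in succession. Each of them starts in the cyclic class of $q_n$. At the end of the $k$th, the probability of $T$ is at least $\langle d_0,B^nw\rangle-(1-\eta^\ell)^k$. This proves the lower bound.

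Conversely, fix $\alpha$. Let $\epsilon_t$ be the probability that a non-internal action is played at time $t$ or later. Then $\epsilon_t\to0$ by Lemma 1, and
$$\limsup_{k}\mathcal M^\alpha_{t+kR}(T)\le\langle\mathcal M^\alpha_t,w\rangle+\epsilon_t\le\langle d_0,B^tw\rangle+\epsilon_t.$$
Let $t$ tend to infinity in each residue class modulo $R$. ∎

**Lemma 8.** *Given an MDP and $\varepsilon>0$ in binary, it is PSPACE-hard to distinguish whether the values of eventually and weakly synchronizing according to $\mathit{sum}_T$ are both $1$ or both at most $1-\varepsilon$.*

*Proof.* We reduce from the truth of a quantified Boolean formula $\mathsf Q_1b_1\cdots\mathsf Q_kb_k\,\phi$. Let $\Pi>2^{k+1}$ be the product of the first $k+2$ primes. When $t$ steps remain before the horizon, call $c=(-t)\bmod\Pi$ the *clock*. It advances by one at each step.

*The protocol.* There are an initial state, states $(i,b)$ for $1\le i\le k$ and $b\in\{0,1\}$, and an absorbing target state. The initial state must be left at once, and this is *legal* if $c=0$. In $(i,b)$ the controller can stay or leave. Consider the congruence
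$$c-i\equiv b\,2^{k-i}\pmod{2^{k-i+1}}.$$
Staying is legal if it fails. Leaving is legal if it holds and, when $i=k$, the $k$-bit number $c-k$ also encodes an assignment satisfying $\phi$.

Leaving leads to the next level, or to the target state from level $k$. On entering level $i$, the bit $b$ is chosen by the action if $\mathsf Q_i=\exists$, and by a fair coin if $\mathsf Q_i=\forall$.

A legal play stays $b_i2^{k-i}$ steps at level $i$. It therefore leaves level $k$ when $c-k$ has binary digits $b_1\cdots b_k$, and it lasts at most $2^{k+1}$ steps.

*The audits.* For each state and action of the protocol, legality is computed from the residues of $t$ modulo the primes by a circuit of polynomial size. We may assume that the gates are binary AND and OR gates, that each input is a condition on one residue, and that all paths in all these circuits have the same length $\Delta$.

Turn OR gates into choices of the controller and AND gates into fair coins. Replace an input about the prime $\pi$ by a deterministic cycle of length $\pi$. The state at distance $n$ along this cycle is a target if the condition holds for $t=n+\Delta+1$. Gates are not targets.

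Each action of the protocol now enters its circuit with probability $\zeta=2^{-k-2}$, and otherwise acts as described. An audit of a legal action can be won with probability $1$ when $t>\Delta$. An audit of an illegal action is lost with probability at least $2^{-\Delta}$.

*Correctness.* If the formula is true, legal play puts all the probability in the target set at a sufficiently large multiple of $\Pi$. The same then holds at all later multiples, so both values are $1$.

If the formula is false, fix a horizon and a pure strategy. There is a sequence of at most $k$ coin outcomes along which, in the absence of audits, an illegal action is played or the horizon expires within $2^{k+1}$ steps of the protocol. Since $(1-\zeta)^{2^{k+1}}\ge1/2$, the target set is missed with probability at least $\varepsilon=2^{-k-1}\zeta\,2^{-\Delta}$. ∎

**Theorem 2.** *For eventually and weakly synchronizing:*

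1. *(Upper bound.) For both functions, the value can be computed within an error $\varepsilon$, given in binary, in polynomial space.*
2. *(Lower bound.) For $\mathit{sum}_T$, this task is PSPACE-hard.*

*Proof.* For $\mathit{sum}_T$, the two values are $\sup_n\langle d_0,B^nv\rangle$ with $v=\mathbf 1_T$ and $v=w$, respectively. The vector $w$ is approximated by exponentially many iterations of $B_0$. By Lemma 6, the supremum is approximated by exponentially many iterations of $B$.

Both operators are nonexpansive, so rounding errors accumulate at most additively, and polynomially many bits per entry suffice. For $\mathit{max}_T$, the value is the maximum of the values for the singletons in $T$. The lower bound is Lemma 8. ∎

## 4. Always and Strongly Synchronizing

These objectives constrain the distribution at many times, so backward induction no longer describes them. Instead, we let the controller produce the iterates of $B$, and we check them by linear inequalities.

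### 4.1. Linear constraints

A *constraint system* consists of a rational Markov chain with successive distributions $e_0,e_1,\dots$ and rational linear forms $\Phi_0,\dots,\Phi_{m-1}$. A sequence $(x_n)$ in $[-1,1]^S$ *satisfies it at $n$* if $\Phi_j(x_n,x_{n+1},e_n)\ge0$ for all $j$.

Constant terms are available because $e_n$ sums to $1$. An inequality $x'\ge cBx+y$ with $c\ge0$ is also available, since it is the conjunction of the inequalities $x'\ge cP_ax+y$ for $a\in A$.

**Lemma 9.** *Given a constraint system and rational $x_0,x_1\in[-1,1]^S$, one can construct in polynomial time two MDPs, with initial distributions, targets, and positive constants $c,\gamma$, as follows. As $\alpha$ ranges over all strategies, the sequences $(\mathcal M^\alpha_t(T))_t$ are exactly those obtained from arbitrary $x_2,x_3,\ldots\in[-1,1]^S$ by:*

*(a) in the first MDP, $\mathcal M^\alpha_{nm+j}(T)=p+c\,\Phi_j(x_n,x_{n+1},e_n)$;*

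*(b) in the second MDP, where $T$ is a singleton, $\mathcal M_0^\alpha(T)=p$ and $\mathcal M^\alpha_{nm+j+1}(T)=p+c\,\gamma^{nm+j}\,\Phi_j(x_n,x_{n+1},e_n)$.*

*Proof.* Consider an MDP $\mathcal N$ with states $(j,s,s',z)$, where $0\le j<m$, the vectors $s,s'$ lie in $\{-1,1\}^S$, and $z$ is a state of the chain. Its actions are the vectors $s''\in\{-1,1\}^S$. Recall that $|S|=16$ is constant.

If $j<m-1$, a transition only increments $j$. If $j=m-1$, it leads to $(0,s',s'',z')$, where $z'$ is drawn from $z$ according to the chain. Initially $j=0$, the vectors $s,s'$ have means $x_0,x_1$, and $z$ has distribution $e_0$.

Let $\rho(j,s,s',z)=c_0\Phi_j(s,s',\xi^z)$, where $\xi^z$ is the Dirac distribution on $z$ and $c_0>0$ is chosen so that $|\rho|\le1$. Given a strategy, let $x_{n+2}$ be the mean of the action at time $nm+m-1$. By linearity,
$$\mathbb E\,\rho(q_{nm+j})=c_0\Phi_j(x_n,x_{n+1},e_n).$$
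Every sequence of means in $[-1,1]^S$ is produced by some strategy.

For (a), attach a bit to each state. Whenever a state $q$ is entered, including initially, the bit is set to $1$ with probability $p+\kappa\rho(q)$. Let $T$ consist of the states whose bit is $1$.

For (b), let $\gamma=\kappa/2$, add states $\tau$ and $\bar\tau$, and put $T=\{\tau\}$. From a state $q$ of $\mathcal N$, follow $\mathcal N$ with probability $\gamma$, go to $\tau$ with probability $p+\gamma\rho(q)$, and go to $\bar\tau$ otherwise. From $\tau$ and $\bar\tau$, go to $\tau$ with probability $p$ and to $\bar\tau$ otherwise. Start in $\tau$ with probability $p$, and as in $\mathcal N$ otherwise. The probability of $\tau$ at time $t+1$ is then $p+(1-p)\gamma^{t+1}\mathbb E\,\rho(q_t)$, with the expectation taken in $\mathcal N$. ∎

### 4.2. Always synchronizing

**Theorem 3.** *For always $p$-synchronizing, the three winning modes coincide. The membership problem is undecidable, even for a singleton target.*

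*Proof.* The space of strategies is a product of simplices and hence compact. Each $\mathcal M_n^\alpha$ depends continuously on $\alpha$. So the always $(p-\varepsilon)$-synchronizing strategies form nested closed sets, and if all of them are nonempty then so is their intersection. Thus the modes coincide.

Apply Lemma 9(b) with $x_0=r_W$, $x_1=Br_W$, and the constraints
$$x_{n+1}\ge Bx_n,\qquad\langle d,x_n\rangle\le0.\tag{2}$$
If the run from $W$ does not halt, then $x_n=\Lambda^{-n}r_{W_n}$ satisfies (2) at all $n$. If it halts at step $k$, then (2) and monotonicity force $x_k\ge\Lambda^{-k}r_{W_k}$, and so $\langle d,x_k\rangle>0$, a contradiction. Hence the MDP is winning exactly when the run does not halt. ∎

**Remark.** System (2) is a fixed single-path linear-constraint loop in 16 variables [17]. The proof shows that its termination *from a given initial vector* is undecidable over $\mathbb R$ and over $\mathbb Q$. The same holds over $\mathbb Z$, after multiplying the matrices $P_a$ and the vector $r_W$ by common denominators. In contrast, termination from *all* real initial vectors was recently shown to be decidable [18].

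### 4.3. Sure strongly synchronizing

A strongly synchronizing strategy may ignore any finite prefix, so the initial vector is no longer enforced. We therefore restart the computation infinitely often, with increasing accuracy and increasingly long pauses. The restarts are timed by an irrational rotation. Let
$$\omega=\frac{3+4i}{5},\qquad b_n=1+n^2|\omega^n-1|^2=1+2n^2-2n^2\operatorname{Re}\omega^n .$$
Call $n$ *active* if $b_n<4n$.

**Lemma 10.** *We have $b_n<41$ for infinitely many $n$. If $\nu<n$ are both active and $\nu\ge1024\Lambda$, then $\Lambda^{n-1-\nu}>2(n-1)$.*

*Proof.* By Dirichlet's approximation theorem, $|\omega^n-1|\le2\pi/n$ for infinitely many $n$. This gives the first statement.

For the second, let $k=n-\nu$. Since $\nu$ and $n$ are active, $|\omega^k-1|=|\omega^n-\omega^\nu|<4/\sqrt\nu$. On the other hand, $(3+4i)^k\equiv3+4i\pmod5$, so $(3+4i)^k-5^k$ is a nonzero Gaussian integer. Hence $|\omega^k-1|\ge5^{-k}$.

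It follows that $\Lambda^k\ge5^{4k}>\nu^2/256$, and thus $\Lambda^{k-1}>4\nu$. Also $\Lambda^{k-1}>4(k-1)$. Averaging these two inequalities gives the claim. ∎

**Theorem 4.** *For sure strongly $p$-synchronizing, the membership problem is undecidable, even for a singleton target.*

*Proof.* Consider the following constraints on vectors $z_n\in\mathbb R^S$:
$$z_{n+1}\ge\Lambda Bz_n,\qquad z_n\ge nr_W-b_n,\qquad\langle d,z_n\rangle\le0.\tag{3}$$

*Encoding.* The sequences $n$ and $b_n$ are rational linear recurrence sequences. So they are linear forms in a row vector $y_n=y_0M^n$, with $M$ and $y_0$ rational and $\sum_i|y_0(i)|=1$. Choose a rational $0<\lambda\le1/2$ such that $\lambda\sum_j|M_{ij}|\le1$ for all $i$.

Consider a Markov chain that starts in $(i,\operatorname{sgn}y_0(i))$ with probability $|y_0(i)|$. It moves from $(i,\sigma)$ to $(j,\sigma\operatorname{sgn}M_{ij})$ with probability $\lambda|M_{ij}|$, and to a sink otherwise. Its distributions satisfy $e_n(i,+)-e_n(i,-)=\lambda^ny_n(i)$.

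Thus (3) is a constraint system in the variables $x_n=\lambda^nz_n$. Apply Lemma 9(b) with $x_0=x_1=0$. The resulting MDP is sure winning exactly when (3) holds at all large $n$ for some sequence with $\|z_n\|\le\lambda^{-n}$. We show that this is the case if and only if the run from $W$ does not halt.

*The run halts at step $k$.* For all large $n$, the constraints (3) imply $z_{n+k}\ge nr_{W_k}-\Lambda^kb_n$. Hence $n\langle d,r_{W_k}\rangle\le\Lambda^kb_n$. This is impossible, since $\langle d,r_{W_k}\rangle>0$ and $b_n<41$ infinitely often.

*The run does not halt.* Fix an active $N\ge1024\Lambda$. For $n\ge N$, let $\nu\le n$ be the last active time and put $k=n-\nu$. Call $n$ *running* if $\Lambda^k\le2n$, and *idle* otherwise. Define
$$z_n=\begin{cases}\nu\,r_{W_k}-\Lambda^k&\text{if $n$ is running},\\ -n&\text{if $n$ is idle}.\end{cases}$$
Then $\|z_n\|\le3n\le\lambda^{-n}$. The third constraint of (3) holds by Lemma 4.

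For the second constraint, if $n$ is active then $z_n=nr_W-1\ge nr_W-b_n$. If $n$ is not active, then $nr_W-b_n\le-3n\le z_n$.

For the first constraint, if $n$ is idle then $\Lambda Bz_n=-\Lambda n\le-3(n+1)\le z_{n+1}$. If $n$ is running, then $n+1$ is not active, by Lemma 10. By Lemma 3,
$$\Lambda Bz_n=\nu\,r_{W_{k+1}}-\Lambda^{k+1}.$$
This equals $z_{n+1}$ if $n+1$ is running. If $n+1$ is idle, it is at most $\nu-2(n+1)\le-(n+1)=z_{n+1}$. ∎

### 4.4. Almost-sure and limit-sure strongly synchronizing with function *sum*

The proof of Theorem 4 relies on exponentially small deviations from $p$, which the other two winning modes do not detect. For these modes, only periodic behavior matters.

Let $\mathcal M\times[R]$ be $\mathcal M$ with a counter for the time modulo $R$, initially $0$. Write $\delta$ and $d_0$ also for its transition function and initial distribution, and call the states with counter $j$ the $j$th *layer*. Its MECs are the sets $\{(q,j):q\in C_{i+j}\}$, one for each MEC of $\mathcal M$ and each index $i$ modulo its period. Indeed, these sets are end components by (W), and every end component of the product projects to one of $\mathcal M$.

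Consider the following nonnegative variables for the product: $x(s,a)$ for internal pairs, $z(s,a)$ for non-internal pairs, and $y_D$ for components $D$. We set $y_D=0$ unless $D$ is a MEC. The linear program $L(p)$ is:
$$
\begin{aligned}
d_0(D)+\sum_{s,a}z(s,a)\,\delta(s,a)(D)&=y_D+\sum_{s\in D,\,a}z(s,a)&&\text{for each component }D,&&(4)\\
\sum_{s,a}x(s,a)\,\delta(s,a)(s')&=\sum_ax(s',a)&&\text{for each state }s',&&(5)\\
\sum_{(q,0)\in D,\,a}x((q,0),a)&=y_D&&\text{for each MEC }D,&&(6)\\
\sum_{q\in T,\,a}x((q,j),a)&\ge p&&\text{for each }0\le j<R.&&(7)
\end{aligned}
$$

**Lemma 11.** *For strongly $p$-synchronizing according to $\mathit{sum}_T$, almost-sure winning and limit-sure winning are both equivalent to the feasibility of $L(p)$.*

*Proof. Limit-sure winning implies feasibility.* Let $\alpha$ be strongly $(p-\varepsilon)$-synchronizing. Let $z(s,a)$ be the expected number of uses of $(s,a)$, which is finite by Lemma 1. Let $y_D$ be the probability of eventually staying in $D$. Counting entries into $D$ and exits from $D$ gives (4).

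Average, over $0\le k<n$, the probability of being in $q$ and playing $a$ at time $kR+j$. Take a joint limit point of these averages as $n\to\infty$, and call it $x((q,j),a)$. The non-internal pairs vanish by Lemma 1, and we obtain a solution of $L(p-\varepsilon)$. The feasible thresholds form a projection of a polyhedron, which is closed. Hence $L(p)$ is feasible.

*Feasibility implies almost-sure winning.* The strategy has two phases.

In the first phase, in component $D$, it either stops or selects a non-internal pair $(s,a)$ with $s\in D$. It does so with probabilities proportional to $y_D$ and $z(s,a)$. In the latter case it reaches $s$ almost surely by internal actions, plays $a$, and repeats.

By (4), only components with a positive right-hand side are visited. By Lemma 1, the process stops almost surely from each of them. The equations for the expected numbers of visits to these components therefore have a unique solution, namely the right-hand sides of (4). So the first phase stops in $D$ with probability $y_D$.

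For the second phase, fix $D$ with $y_D>0$. Let $x^D$ be the restriction of $x$ to $D$, divided by $y_D$. It satisfies (5) and has mass $1$ in each layer. Let $u$ be the stationary state-action frequencies for uniformly random internal actions in $D$, normalized in the same way. Put
$$x^k=(1-1/k)\,x^D+u/k ,$$
and let $\sigma_k$ play $a$ in $s$ with probability proportional to $x^k(s,a)$.

The strategy $\sigma_k$ maps the state distribution of each layer of $x^k$ to that of the next layer. By (W), its $R$-step transition matrix on a layer is positive. So there is a multiple $t_k$ of $R$ such that $t_k$ steps of $\sigma_k$ bring every distribution on layer $0$ of $D$ within $\ell_1$-distance $1/k$ of that of $x^k$.

Fix the schedule that plays $\sigma_1$ for $t_1$ steps from time $0$, then $\sigma_2$ for $t_2$ steps, and so on. A path that stops in $D$ follows this schedule from the current time on. After a complete stage $k$, its distribution is within $3/k$ of that of $x^{k+1}$. It remains so throughout stage $k+1$, because stochastic matrices do not increase $\ell_1$-distances.

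Thus, for each stopping time and state, the distance between the distribution at time $t$ and layer $t\bmod R$ of $x^D$ tends to $0$. Dominated convergence and (7) give $\liminf_t\mathcal M_t^\alpha(T)\ge p$. ∎

**Lemma 12.** *For strongly $p$-synchronizing according to $\mathit{sum}_T$, almost-sure and limit-sure winning are EXPTIME-hard.*

*Proof.* Take $W$ and $N$ as in the second part of Lemma 2. Choose the first primes $\pi_1,\dots,\pi_l$ such that their product $\Pi$ exceeds $N$. Consider a Markov chain consisting of one cycle of each length $\pi_i$, with equal mass on the cycles. It has polynomial size, and the indicators $[\pi_i\mid n]$ and $[\pi_i\mid n+1]$ are linear forms in $e_n$.

Apply Lemma 9(a) with $x_0=x_1=0$ and the constraints
$$
\begin{gathered}
x_{n+1}\ge\Lambda Bx_n-2\Lambda[\pi_i\mid n+1]\quad(1\le i\le l),\\
x_n\ge r_W-2\sum_i\big(1-[\pi_i\mid n]\big),\qquad\langle d,x_n\rangle\le0.
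\end{gathered}
$$
If the run never halts, then $x_n=r_{W_{n\bmod\Pi}}$ satisfies them for $n\ge2$. The MDP is then even sure winning.

Suppose that the run halts at step $k\le N$ and that the MDP is limit-sure winning. Then for every $\varepsilon>0$, some sequence satisfies the constraints up to error $\varepsilon$ from some point on. At a large multiple $n$ of $\Pi$ we have $x_n\ge r_W-\varepsilon$. None of $n+1,\dots,n+k$ is a multiple of $\Pi$, so
$$x_{n+k}\ge r_{W_k}-(k+1)\Lambda^k\varepsilon .$$
For small $\varepsilon$, this contradicts $\langle d,x_{n+k}\rangle\le\varepsilon$, because $\langle d,r_{W_k}\rangle>0$. ∎

The program $L(p)$ has exponential size, so the two lemmas give the following.

**Theorem 5.** *For strongly $p$-synchronizing according to $\mathit{sum}_T$:*

1. *(Expressiveness.) Almost-sure and limit-sure winning coincide.*
2. *(Complexity.) The membership problem for these two modes is EXPTIME-complete. The value is rational and computable in exponential time.*

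### 4.5. Almost-sure and limit-sure strongly synchronizing with function *max*

With $\mathit{max}_T$, the objective can force the whole population to make the same discrete choice. We use the following result of Kari [16], which rests on Hooper's immortality theorem. Given disjoint closed unit squares $U_1,\dots,U_l\subseteq\mathbb R^2$ with integer corners and rational affine maps $F_1,\dots,F_l$, it is undecidable whether there is an infinite *orbit*. An orbit is a sequence $(x_n,i_n)$ with $x_n\in U_{i_n}$ and $x_{n+1}=F_{i_n}(x_n)$.

**Theorem 6.** *For strongly $p$-synchronizing according to $\mathit{max}_T$, the membership problem is undecidable in each of the three winning modes.*

*Proof.* Rescale so that all squares lie in $[-1,1]^2$. Write the condition "$x\in U_i$ and $x'=F_i(x)$" as affine inequalities $\Phi^i_j(x,x')\ge0$ for $1\le j<m$, and put $\Phi_0^i=0$. Let $\gamma=\kappa/2$.

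*Construction.* The MDP has states $(j,i,s,s')$ with $0\le j<m$, $1\le i\le l$, and $s,s'\in\{-1,0,1\}^2$. It also has states $\tau_{j,i}$ and $\bar\tau_{j,i}$, which behave as copies of $(j,i,0,0)$. The target $T$ consists of the states $\tau_{j,i}$. The initial state is $(0,1,0,0)$. Put
$$\rho(j,i,s,s')=c\,\Phi^i_j\big(\gamma^{-m-j-1}s,\ \gamma^{-j-1}s'\big),$$
with $c>0$ chosen so that $|\rho|\le1$.

An action is a pair $(i',s'')$ with $1\le i'\le l$ and $s''\in\{-1,1\}^2$. The *intended successor* of $q=(j,i,s,s')$ is $(j+1,i,s,s')$ if $j<m-1$, and $(0,i',s',s'')$ if $j=m-1$. Let $j^+,i^+$ be its first two entries. The MDP moves to the intended successor with probability $\gamma$, to $\tau_{j^+,i^+}$ with probability $p+\gamma\rho(q)$, and to $\bar\tau_{j^+,i^+}$ otherwise.

Fix a strategy. Let $x_{n+1}$ be the mean of $s''$ at time $nm-1$. Let $I_n$ be the random index chosen at that time, which is kept during the next $m$ steps. A stored vector survives each step with probability $\gamma$ and is replaced by $0$ otherwise. So for $n\ge2$, at time $nm+j$, the vectors $s$ and $s'$ have means $\gamma^{m+j+1}x_n$ and $\gamma^{j+1}x_{n+1}$. Moreover,
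$$\mathit{sum}_T(\mathcal M^\alpha_{t+1})=p+\gamma\,\mathbb E\rho(q_t).\tag{8}$$

*An orbit gives a sure winning strategy.* Choose $I_n=i_n$ deterministically, and choose $s''$ with the mean prescribed by the orbit. At each time only one target state has positive probability. For $n\ge2$ we have $\mathbb E\rho(q_{nm+j})=c\,\Phi_j^{i_n}(x_n,x_{n+1})\ge0$. By (8), that state has probability at least $p$.

*Limit-sure winning gives an orbit.* Take a strongly $(p-\varepsilon)$-synchronizing strategy, and let $n$ be large. Since $\Phi_0^i=0$, the only target states occupied at time $nm+1$ are the states $\tau_{1,i}$, with probabilities $p\cdot\Pr(I_n=i)$. Hence some index $i_n$ satisfies $\Pr(I_n=i_n)\ge1-\varepsilon/p$, and
$$\big|\mathbb E\rho(q_{nm+j})-c\,\Phi_j^{i_n}(x_n,x_{n+1})\big|\le2\varepsilon/p .$$
Since $\mathit{max}_T\le\mathit{sum}_T$, equation (8) gives
$$c\,\Phi^{i_n}_j(x_n,x_{n+1})\ge-\varepsilon/\gamma-2\varepsilon/p\qquad\text{for all }j.$$
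Discard the initial part of each sequence and let $\varepsilon\to0$. Compactness of $([-1,1]^2\times\{1,\dots,l\})^{\mathbb N}$ yields an infinite orbit. ∎

## 5. Conclusion

The decidability results of [1] do not extend below probability one, with the exception of almost-sure and limit-sure strongly synchronizing with function $\mathit{sum}_T$. For those two problems, the complexity rises from PTIME to EXPTIME. For eventually and weakly synchronizing, approximating the value has the same complexity as deciding whether it equals one.

Some questions remain. Our reductions use the choices of the controller, so they do not settle the case of Markov chains, where the Skolem and Positivity problems arise [2]. The lower bound for approximation uses an exponentially small error, and we leave open the complexity for a fixed error. We have also not studied the approximation of the value for always synchronizing.
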